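\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MixL}{\widetilde\Gamma^{\mathrm{MixL}}}
\newcommand{\Abl}{\widetilde\Gamma^{\mathrm{Abl}}}
\newcommand{\Hom}{\widetilde\Gamma^{\mathrm{Hom}}}

\title{Separating Abelian and Homomorphic Entropy Cones with the Dihedral Group of Order Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khazaei recently showed that, on sixteen variables, normal subgroups of finite
groups generate a strictly larger entropy cone than subgroups of Abelian
groups: $\Abl_{16}\subsetneq\Hom_{16}$.  That proof lifts the
P\'alfy--Szab\'o six-cross identity and certifies a counterexample by row
reduction in a $35$-dimensional space.  We give a short proof that uses
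neither.  The dihedral group of order eight is a product of two normal
subgroups of exponent two, yet it has a cyclic normal subgroup of order four.
No Abelian group behaves this way, and a Fano configuration makes the
difference visible to entropy.  Our witness is a semidirect product of order
$2^{21}$, and each of its sixteen normal subgroups is defined by one or two
simple conditions.  A variant needs only fourteen variables.
\end{abstract}

\begin{IEEEkeywords}
entropy cone, group-characterizable random variables, Abelian group, normal
subgroup, Fano configuration, dihedral group.
\end{IEEEkeywords}

\section{Introduction}\label{sec:introduction}
The entropy vector of random variables $\xi_1,\ldots,\xi_n$ lists the joint
entropies $H(\xi_J)$ of all nonempty subfamilies $J\subseteq\{1,\ldots,n\}$.
Finite groups are a rich source of such vectors.  Given subgroups
$G_1,\ldots,G_n$ of a finite group $G$, draw an element of $G$ uniformly and
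let $\xi_i$ be its left coset modulo $G_i$.  Then
\begin{equation}\label{eq:gc}
  H(\xi_J)=\log\Bigl|G:\bigcap_{i\in J}G_i\Bigr|.
\end{equation}
By a theorem of Chan and Yeung \cite{ChanYeung}, a homogeneous linear
inequality satisfied by all these \emph{group-characterizable} (GC) tuples is
satisfied by every entropy vector.

Special groups may satisfy more inequalities.  We consider three classes of GC
tuples, each with the closed conic hull of its entropy vectors.
\begin{itemize}
\item \emph{Mixed-linear} tuples \cite{JafariKhazaei}, with cone $\MixL_n$, are
finite direct products of systems of subspaces of finite vector spaces.  The
field may change from factor to factor.
\item \emph{Abelian} tuples, with cone $\Abl_n$, are those with $G$ Abelian.
\item \emph{Homomorphic} tuples \cite{Kaboli}, with cone $\Hom_n$, are those
with all $G_i$ normal in $G$.
\end{itemize}
Each class is contained in the next, so
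\begin{equation}\label{eq:hierarchy}
  \MixL_n\subseteq\Abl_n\subseteq\Hom_n.
\end{equation}
Our purpose is a simpler proof of the following result of Khazaei
\cite{Khazaei}.

\begin{theorem}[Main theorem]\label{thm:main}
Some group of order $2^{43}$ has sixteen normal subgroups whose entropy vector
belongs to $\Hom_{16}\setminus\Abl_{16}$.  In particular,
\[
  \MixL_{16}\subseteq\Abl_{16}\subsetneq\Hom_{16}.
\]
\end{theorem}

The group we construct has order $2^{21}$, and an inert direct factor brings
it to the stated order.  Let $n_{\rm AH}$ be the first $n$ with
$\Abl_n\ne\Hom_n$.  The bounds in \cite{Khazaei} are $6\le n_{\rm AH}\le16$,
the lower one being a consequence of the five-variable results of Dougherty,
Freiling, and Zeger \cite{DFZrank}.  The appendix, which is not needed for
Theorem~\ref{thm:main}, improves the upper bound to $14$.

The corresponding separation for lattices is older.  Kiss and P\'alfy
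\cite{KissPalfy} found a group of order $2^9$ whose normal subgroup lattice
embeds in the subgroup lattice of no Abelian group.  Like ours, their group
has exponent four and central squares.  P\'alfy and Szab\'o
\cite{PalfySzabo} then separated the two classes of lattices by an identity,
the six-cross law.  Khazaei turned this law into an entropy inequality with
error terms and gave normal subgroups for which all the errors vanish but the
conclusion fails.  We keep that general plan, together with the error measures
$\rho$ and $\Delta$ of \cite{Khazaei}, and prove what we need about them.  The
Abelian law and the witness are different.

We start from the identity
\begin{equation}\label{eq:additive}
  2(U+V)=2U+2V
\end{equation}
for subgroups of an Abelian group, where $2U=\{2u:u\in U\}$.  Its
multiplicative analogue fails in the dihedral group $D$ of order eight.  Of
the three subgroups of index two in $D$, two have exponent two and generate
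$D$, while the third is cyclic of order four.

Two familiar devices express this failure through entropy.  First, the Fano
configuration detects elements of order two.  It has been used in this way for
network coding \cite{DFZunach,BKL} and secret sharing \cite{JafariKhazaei};
see \cite{HutchinsonCzedli} for divisibility conditions in submodule lattices
in general.  Second, for an Abelian normal subgroup $M$ of $D$, the product
$M\rtimes D$ contains a diamond of normal subgroups linking the two copies of
$M$.  This is a standard construction of commutator theory
\cite{FreeseMcKenzie}.  We use three diamonds to carry the three index-two
subgroups of $D$ into a single Abelian normal subgroup, where one Fano
configuration tests them all.

\section{Entropy Vectors of Subgroups}\label{sec:regions}
Logarithms are to base two.  For subgroups $U,V$ of a finite group $G$, put
\begin{align}
  h(U)&=\log|G:U|,\nonumber\\
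  \rho(U,V)&=\log|U:U\cap V|=h(U\cap V)-h(U).\label{eq:rho}
\end{align}
If $U$ and $V$ are normal, the formula $|UV|\,|U\cap V|=|U|\,|V|$ gives
\begin{equation}\label{eq:product}
  h(UV)=h(U)+h(V)-h(U\cap V).
\end{equation}

Given a tuple $G_1,\ldots,G_n$ of normal subgroups, call any intersection of
some of the $G_i$ a \emph{joint kernel}.  This includes the empty intersection
$G$, for which $h(G)=0$.  By \eqref{eq:gc}, the other values of $h$ on joint
kernels are coordinates of the entropy vector.  For joint kernels $U,V$, the
quantities \eqref{eq:rho} and \eqref{eq:product} are therefore linear
functions of that vector.  They are a conditional entropy and a mutual
information, respectively.

A homogeneous linear inequality defines a closed convex cone.  If it holds for
all Abelian tuples, it thus holds throughout $\Abl_n$.  It suffices to find
one such inequality that a homomorphic tuple violates.

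\section{From Doubling to an Entropy Inequality}\label{sec:inequality}
We write Abelian groups additively.  The indices $i$ and $k$ range over
$\{1,2,3\}$ unless otherwise stated.

\subsection{The Fano configuration and doubling}
\begin{lemma}[Fano test]\label{lem:fano}
Let $S,K_1,K_2,K_3$ be subgroups of an Abelian group, and put
\[
  P_i=\bigcap_{j\ne i}K_j,\qquad
  T=\bigcap_i\bigl(P_i+(K_i\cap S)\bigr).
\]
\begin{enumerate}
\item[(a)] $2T\le S+(K_1\cap K_2\cap K_3)$.
\item[(b)] If $p\in\bigcap_i(P_i+S)$ and $2p\in S$, then $p\in T+S$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we choose $p_i\in P_i$ with $p_i\equiv p\pmod S$ and set
$q=p_1+p_2+p_3$.  Then $q\equiv3p\pmod S$, and $q-p_i\in K_i$ for every $i$.

(a) For $p\in T$, we can choose the $p_i$ with $p-p_i\in K_i\cap S$.  Then
$q-p$ lies in every $K_i$ and is congruent to $2p$ modulo $S$.

(b) Here $q-p_i\equiv2p\equiv0\pmod S$, so $q-p_i\in K_i\cap S$ for every $i$.
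Hence $q\in T$, and $q\equiv p\pmod S$.
\end{proof}

\subsection{Approximate containment}
The number $\rho(U,V)$ is nonnegative and vanishes exactly when $U\le V$.  The
next lemma lets us calculate with containments that hold only up to a small
value of $\rho$.

\begin{lemma}\label{lem:rho}
Subgroups $U,V,V'$ of a finite Abelian group $G$ satisfy
\begin{align}
  \rho(U,V')&\le\rho(U,V)+\rho(V,V'),\label{eq:trans}\\
  \rho(U,V\cap V')&\le\rho(U,V)+\rho(U,V'),\label{eq:meet}\\
  \rho(V+V',U)&\le\rho(V,U)+\rho(V',U),\label{eq:join}\\
  \rho(2U,2V)&\le\rho(U,V).\label{eq:double}
\end{align}
\end{lemma}
\begin{proof}
The image of $U$ in $G/V$ has order $2^{\rho(U,V)}$.  So $\rho$ increases with
its first argument and decreases with its second.  Now
\[
  \rho(U,V')\le\rho(U,V\cap V')=\rho(U,V)+\rho(U\cap V,V'),
\]
and the last term is at most both $\rho(V,V')$ and $\rho(U,V')$.  This gives
\eqref{eq:trans} and \eqref{eq:meet}.  For \eqref{eq:join}, the image of $V+V'$
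in $G/U$ is the sum of the images of $V$ and $V'$.  For \eqref{eq:double},
doubling maps the image of $U$ in $G/V$ onto the image of $2U$ in $G/2V$.
\end{proof}

For normal subgroups, we measure the failure of a relation $U=VV'$ by
\begin{multline*}
  \Delta(U;V,V')=\rho(V,U)+\rho(V',U)\\
  +\log|U:(U\cap V)(U\cap V')|.
\end{multline*}
It is zero when $U=VV'$.  By \eqref{eq:rho} and \eqref{eq:product}, it is
linear in the entropy vector when $U,V,V'$ are joint kernels.  In an Abelian
group its first two terms bound $\rho(V+V',U)$, by \eqref{eq:join}, and its
third term bounds $\rho(U,V+V')$.  Thus
\begin{equation}\label{eq:delta}
  \rho(V+V',U)+\rho(U,V+V')\le\Delta(U;V,V').
\end{equation}

\subsection{An Abelian inequality in sixteen variables}
Consider sixteen normal subgroups of a finite group $G$, named
\[
  N,\quad K_i,\ L_i,\quad W_k,\ X_k,\ Y_k,
\]
and form the joint kernels
\[
  S=N\cap\bigcap_kY_k,\qquad P_i=\bigcap_{j\ne i}K_j,\qquad L=\bigcap_iL_i.
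\]
We are interested in three sets of relations.  The first describes a Fano
test inside $N$:
\begin{equation}\tag{R1}\label{R1}
\begin{gathered}
  K_1\cap K_2\cap K_3\le S,\\
  N=P_iS,\qquad L_i=P_i(K_i\cap S).
\end{gathered}
\end{equation}
The second links $N$ to each $Y_k$ through a diamond:
\begin{equation}\tag{R2}\label{R2}
  W_k=X_kN=X_kY_k,\qquad X_k\cap N=X_k\cap Y_k.
\end{equation}
The third says, informally, that two pieces passing the test generate the
whole group:
\begin{equation}\tag{R3}\label{R3}
  W_1=LY_1,\qquad W_2=LY_2,\qquad G=W_1W_2.
\end{equation}
Reading an equality of intersections as two containments, we have a list of
containments $U\le V$ and product relations $U=VV'$ among joint kernels.  Let
$\varepsilon$ be the sum of $\rho(U,V)$ over the containments and of
$\Delta(U;V,V')$ over the product relations.  Then $\varepsilon$ is a fixed
linear function of the entropy vector, and it is zero whenever
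\eqref{R1}--\eqref{R3} hold.

\begin{theorem}[Abelian inequality]\label{thm:abelian}
There is an absolute constant $c$ such that any sixteen subgroups of a finite
Abelian group, named as above, satisfy
\begin{equation}\label{eq:inequality}
  h(L)+h(S)-h(L\cap S)-h(N)\le c\,\varepsilon.
\end{equation}
Hence \eqref{eq:inequality} holds on all of $\Abl_{16}$.
\end{theorem}
\begin{proof}
Write $U\lesssim V$ if $\rho(U,V)$ is at most an absolute constant times
$\varepsilon$, and $U\approx V$ if this holds in both directions.  By
Lemma~\ref{lem:rho}, such relations can be chained, intersected, added, and
doubled like ordinary containments.  We do this a fixed number of times, so
the constants never depend on the group or the subgroups.  By
\eqref{eq:delta} and the definition of $\varepsilon$, the relations
\eqref{R1}--\eqref{R3} hold with $\lesssim$ and $\approx$ in place of $\le$
and $=$.

\emph{Step 1: $2L\lesssim S$.}  Let $T$ be as in Lemma~\ref{lem:fano}.  By
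\eqref{R1} we have $L\approx T$, and part (a) of that lemma gives
\[
  2L\lesssim2T\le S+(K_1\cap K_2\cap K_3)\lesssim S.
\]

\emph{Step 2: $2G\lesssim N$.}  Let $k\in\{1,2\}$.  By \eqref{R2}, \eqref{R3},
Step~1, and $S\le Y_k$,
\[
  2X_k\lesssim2W_k\lesssim2L+2Y_k\lesssim Y_k.
\]
Since $2X_k\le X_k$, we get $2X_k\lesssim X_k\cap Y_k\lesssim N$, and so
$2W_k\lesssim2X_k+2N\lesssim N$.  Now \eqref{R3} and \eqref{eq:additive} yield
\begin{equation}\label{eq:key}
  2G\lesssim2W_1+2W_2\lesssim N.
\end{equation}

\emph{Step 3: $2N\lesssim S$.}  Let $k\in\{1,2,3\}$.  By Step~2 and
\eqref{R2}, we have $2X_k\lesssim X_k\cap N\lesssim Y_k$.  Therefore
\[
  2N\lesssim2W_k\lesssim2X_k+2Y_k\lesssim Y_k.
\]
Intersecting over $k$ and using $2N\le N$ gives $2N\lesssim S$.

\emph{Step 4: $N\lesssim L+S$.}  Let $N'=\{p\in N:2p\in S\}$, the kernel of the
doubling map $N\to G/S$.  Then $\rho(N,N')=\rho(2N,S)$, so $N\lesssim N'$ by
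Step~3.  By \eqref{R1} and Lemma~\ref{lem:fano}(b),
\[
  N\lesssim N'\cap\bigcap_i(P_i+S)\le T+S\lesssim L+S.
\]

By \eqref{eq:product}, the left side of \eqref{eq:inequality} equals
$\log|N|-\log|L+S|$, which is at most $\rho(N,L+S)$.  So Step~4 proves
\eqref{eq:inequality}.  As this inequality is homogeneous and linear in the
entropy vector, it extends to $\Abl_{16}$.
\end{proof}

\section{A Dihedral Vector Violating the Inequality}\label{sec:witness}
\subsection{The group}
Let $D=\langle a,b\mid a^2=b^2=(ab)^4=1\rangle$, let $z=(ab)^2$, and put
\[
  M_1=\langle a,z\rangle,\qquad M_2=\langle b,z\rangle,\qquad
  M_3=\langle ab\rangle.
\]
These are Abelian normal subgroups of order four.  The first two have exponent
two, the third is cyclic, and $D=M_1M_2$.

The group $D$ acts on the Abelian group $M=M_1\times M_2\times M_3$ by
conjugation in each coordinate, and hence acts on $M^3$.  Define
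\[
  G=M^3\rtimes D,\qquad (u;d)(u';d')=(u\cdot du'd^{-1};\,dd').
\]
Its order is $4^9\cdot8=2^{21}$.  For an element $g=(u_1,u_2,u_3;d)$ of $G$,
with $u_i\in M$, write
\[
  m=u_1u_2u_3=(m_1,m_2,m_3)\in M.
\]

\subsection{The sixteen subgroups}
We define subsets of $G$ by conditions on $g$:
\begin{align*}
  N&=\{d=1\}, & W_k&=\{d\in M_k\},\\
  K_i&=\{d=1,\ u_i=1\}, & X_k&=\{d\in M_k,\ m_k=1\},\\
  L_i&=\{d=1,\ u_i=m\}, & Y_k&=\{m_kd=1\}.
\end{align*}

\begin{proposition}\label{prop:witness}
These are normal subgroups of $G$.  They satisfy \eqref{R1}--\eqref{R3}, and
$|N:LS|=2$.
\end{proposition}
\begin{proof}
\emph{Normality.}  The subgroups $K_i$ and $L_i$ are $D$-invariant and lie in
the Abelian normal subgroup $N=M^3$, so they are normal.  The subgroup $W_k$
is the preimage of $M_k\triangleleft D$.  Since $M$ is Abelian,
$g\mapsto(m_k;d)$ is a homomorphism $G\to M_k\rtimes D$.  Since $M_k$ acts
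trivially on itself, $g\mapsto(m_k;dM_k)$ is a homomorphism to
$M_k\rtimes(D/M_k)$, and its kernel is $X_k$.  Finally, $Y_k$ is the kernel of
\[
  \varphi_k:G\to D,\qquad\varphi_k(g)=m_kd,
\]
which is a homomorphism because $(m_k\,dm_k'd^{-1})(dd')=(m_kd)(m_k'd')$.

\emph{Relations \eqref{R1}.}  All the subgroups involved lie in $N=M^3$.
There $S=\{u_1u_2u_3=1\}$, and $P_i$ is the $i$th direct factor.  Thus
$P_iS=N$ and $K_1\cap K_2\cap K_3=1$.  For $\{i,j,l\}=\{1,2,3\}$ we have
$K_i\cap S=\{u_i=1,\ u_ju_l=1\}$, so $P_i(K_i\cap S)=\{u_ju_l=1\}=L_i$.

\emph{Relations \eqref{R2}.}  The subgroup $W_k$ is the preimage of $M_k$ under
both $g\mapsto d$ and $\varphi_k$, whose kernels are $N$ and $Y_k$.  Each of
these maps sends $X_k$ onto $M_k$.  Hence $W_k=X_kN=X_kY_k$.  Both $X_k\cap N$
and $X_k\cap Y_k$ equal $\{d=1,\ m_k=1\}$.

\emph{Relations \eqref{R3}.}  On $L$ we have $u_1=u_2=u_3=m$, and so $m=m^3$.
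Therefore
\begin{equation}\label{eq:L}
  L=\{(t,t,t;1):t\in M,\ t^2=1\},
\end{equation}
and $m=t$ at the displayed element.  For $k=1,2$, the group $M_k$ has exponent
two, so $\varphi_k(L)=M_k$ and $LY_k=W_k$.  Also $G=W_1W_2$ because
$D=M_1M_2$.

\emph{The index.}  The map $g\mapsto m$ identifies $N/S$ with $M$.  By
\eqref{eq:L}, it identifies $LS/S$ with
$M_1\times M_2\times\langle z\rangle$, which has index two.
\end{proof}

\subsection{The violation}
By Proposition~\ref{prop:witness}, the entropy vector of these sixteen normal
subgroups has $\varepsilon=0$, while the left side of \eqref{eq:inequality} is
$\log|N:LS|=1$.  By Theorem~\ref{thm:abelian}, the vector lies in
$\Hom_{16}\setminus\Abl_{16}$.

Now replace $G$ by $G\times\mathbb Z_2^{22}$ and each of the sixteen subgroups
$U$ by $U\times\mathbb Z_2^{22}$.  This preserves normality and every index in
\eqref{eq:gc}, and the new group has order $2^{43}$.  With
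\eqref{eq:hierarchy}, the proof of Theorem~\ref{thm:main} is complete.
\hfill$\square$

\section{Conclusion}\label{sec:conclusion}
The separation of the two cones comes down to the fact that squaring is not a
homomorphism of the dihedral group of order eight.  In our witness the squares
of elements of $W_1$ and $W_2$ lie in $N$, but the square of an element with
$d=ab$ does not.  The Abelian argument thus breaks at \eqref{eq:key}.  We did
not compute the constant $c$ in \eqref{eq:inequality}, since a witness with
$\varepsilon=0$ violates the inequality for every $c$.

The appendix and the lower bound in \cite{Khazaei} give
$6\le n_{\rm AH}\le14$.  Our method does not determine $n_{\rm AH}$, and it
does not decide whether $\MixL_n=\Abl_n$ for all $n$.

\appendices
\section{Fourteen Variables}\label{app:fourteen}
Two variables can be saved by letting the diamonds supply $K_1$ and $L_1$.

\begin{proposition}
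$\Abl_{14}\subsetneq\Hom_{14}$.
\end{proposition}
\begin{proof}
Name fourteen normal subgroups $N,K_2,K_3,L_2,L_3$ and $Y_k,E_k,F_k$.  Form the
joint kernels
\begin{gather*}
  K_1=N\cap\bigcap_kE_k,\quad L_1=N\cap\bigcap_kF_k,\quad X_k=E_k\cap F_k,\\
  N_k=E_k\cap N,\quad Z_k=E_k\cap Y_k,\quad R_k=N\cap Y_k,
\end{gather*}
and define $S,P_i,L$ as before.  Keep \eqref{R1} and the relations
$X_k\cap N=X_k\cap Y_k$.  Replace the relations that involve $W_k$ by
\begin{gather}
  E_k=X_kN_k=X_kZ_k=N_kZ_k,\label{eq:A1}\\
  N=N_kR_k,\qquad Y_k=Z_kR_k,\label{eq:A2}\\
  N=LR_1=LR_2,\qquad G=E_1E_2.\label{eq:A3}
\end{gather}
Let $\varepsilon$ be the total error of this new list.

In an Abelian group, put $W_k=E_k+R_k$.  By \eqref{eq:A1} and \eqref{eq:A2},
\[
  W_k\approx X_k+N\approx X_k+Y_k\approx N+Y_k.
\]
By \eqref{eq:A3}, we then have $W_k\approx L+Y_k$ for $k=1,2$, and
$G\approx W_1+W_2$.  So \eqref{R1}--\eqref{R3} hold approximately, which is
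all that Steps 1--4 use.  Hence \eqref{eq:inequality}, with the new
$\varepsilon$ and another absolute constant, holds on $\Abl_{14}$.

In the group of Section~\ref{sec:witness}, keep $N,K_2,K_3,L_2,L_3,Y_k$.  Let
$u_{1k}\in M_k$ be the $k$th coordinate of $u_1$, and set
\begin{align*}
  E_k&=\{d\in M_k,\ u_{1k}=1\},\\
  F_k&=\{d\in M_k,\ u_{1k}=m_k\}.
\end{align*}
These are the kernels of the homomorphisms to $M_k\rtimes(D/M_k)$ with first
components $u_{1k}$ and $u_{2k}u_{3k}$, so they are normal.  The subgroups
$K_1,L_1,S,L$ are the same as in Section~\ref{sec:witness}.  Thus \eqref{R1}
holds and $|N:LS|=2$.

On the subgroup $\{d\in M_k\}$, the map
$g\mapsto(\alpha,\beta,\gamma)=(u_{1k},m_k,d)$ is a homomorphism onto the
Abelian group $M_k^3$.  The subgroups $E_k,X_k,N,Y_k$ are the preimages of
\[
  \{\alpha=1\},\quad\{\alpha=\beta=1\},\quad\{\gamma=1\},\quad
  \{\beta\gamma=1\},
\]
respectively.  The relations \eqref{eq:A1}, \eqref{eq:A2}, and
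$X_k\cap N=X_k\cap Y_k$ are immediate in these coordinates.  For $k=1,2$, we
have $N=LR_k$ by \eqref{eq:L}.  Finally, $E_1E_2$ contains $N_1N_2=N$ and maps
onto $M_1M_2=D$, so it equals $G$.  Thus $\varepsilon=0$, and
\eqref{eq:inequality} again fails by one bit.
\end{proof}

\end{document}
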